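\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\ep}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\wk}{\rightharpoonup}

\title{Critical Toda systems with sign-changing prescribed functions:\\ the Jost--Lin--Wang condition with either sign}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(M,g)$ be a compact Riemann surface with area $1$ and Gaussian curvature $K$, and let $h_1,h_2\in C^2(M)$ be positive somewhere. We study the critical Toda system
\begin{equation}\label{su3}
\begin{cases}
-\Delta u_1=8\pi(h_1e^{u_1}-1)-4\pi(h_2e^{u_2}-1),\\
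-\Delta u_2=8\pi(h_2e^{u_2}-1)-4\pi(h_1e^{u_1}-1).
\end{cases}
\end{equation}
By theorems of Jost--Lin--Wang and Sun--Zhu, it is solvable when $L_i=\Delta\log h_i+4\pi-2K$ is positive on $\{h_i>0\}$ for $i=1,2$. This inequality cannot hold if $h_i$ really changes sign. We prove that it suffices that $L_i$ \emph{does not vanish} on $\{h_i>0\}$, apart from three explicit configurations of the sets $\{h_i>0\}$. Nothing is assumed about the zero sets. The result is sharp in two ways: each exceptional configuration contains a system with no solution, and $L_i<0$ cannot be relaxed to $L_i\le0$. The existence theorem is proved for $SU(N+1)$, for any number of critical parameters and any pattern of signs.
\end{abstract}

\section{Introduction}

Let $(M,g)$ be a compact connected Riemann surface without boundary, with area $1$ and Gaussian curvature $K$. Kazdan and Warner \cite{KW} asked for which functions $h$ the equation
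\[
-\Delta u=8\pi(he^u-1)
\]
is solvable. The number $8\pi$ is the threshold in the Moser--Trudinger inequality \cite{Fon,DJLW}
\begin{equation}\label{MT}
\log\int_Me^w\le\frac1{16\pi}\int_M|\nabla w|^2+\int_Mw+C,
\end{equation}
so the associated functional is bounded below but not coercive. Ding, Jost, Li and Wang \cite{DJLW} found a minimizer when $h>0$ and $\Delta\log h+8\pi-2K>0$ at certain maximum points. Their theorem was extended to nonnegative $h$ in \cite{YZ} and to sign-changing $h$ in \cite{SJZ,Z}. For positive $h$ the opposite inequality is also understood. Chen and Lin \cite{CL02,CL03} showed that the sign decides from which side of $8\pi$ solutions can blow up, and the negative sign leads to solutions of saddle type; see also \cite{AB}.

This paper concerns the $SU(N+1)$ Toda system
\begin{equation}\label{toda}
-\Delta u_i=\sum_{j=1}^Na_{ij}\rho_j(h_je^{u_j}-1),\qquad i=1,\dots,N.
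\end{equation}
Here $A=(a_{ij})$ is the Cartan matrix: $a_{ii}=2$, $a_{ij}=-1$ if $|i-j|=1$ (written $i\sim j$), and $a_{ij}=0$ otherwise. Each $h_i\in C^2(M)$ is positive somewhere, and $M_i^+=\{h_i>0\}$. With $A^{-1}=(a^{ij})$, the solutions are the critical points of
\[
J_\rho=\frac12\sum_{i,j}a^{ij}\int_M\nabla u_i\cdot\nabla u_j+\sum_i\rho_i\int_Mu_i
\]
under the constraints $\int_Mh_ie^{u_i}=1$. Jost and Wang \cite{JW} proved that $J_\rho$ is bounded below exactly when all $\rho_i\le4\pi$. An index $i$ is \emph{critical} if $\rho_i=4\pi$. On $M_i^+$ put
\[
L_i=L_i^\rho=\Delta\log h_i+\sum_ja_{ij}\rho_j-2K.
\]
For \eqref{su3} this is $\Delta\log h_i+4\pi-2K$. The basic existence results for that system are the following.

\begin{thm}[Li--Li \cite{LL} for $h_i=1$, Jost--Lin--Wang \cite{JLW}]
If $h_i>0$ and $L_i>0$ on $M$ for $i=1,2$, then \eqref{su3} has a solution minimizing $J_{4\pi,4\pi}$.
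\end{thm}

\begin{thm}[Sun--Zhu \cite{SZ2}]\label{thm-sz}
The same conclusion holds if $h_i$ is positive somewhere and $L_i>0$ on $M_i^+$ for $i=1,2$.
\end{thm}

The case of one critical parameter is treated in \cite{JLW,SZ1}. In the recent paper \cite{SZ3}, Sun and Zhu observe that the hypothesis of Theorem \ref{thm-sz} forces $h_i\ge0$ and excludes the sphere. They then obtain minimizers in every rank when $L_i>0$ on an explicit compact subset of $M_i^+$, and give sign-changing examples in genus at least two.

All these results need the positive sign. For a function that changes sign, the natural inequality is the opposite one. For example, $L_i<0$ on $M_i^+$ if $h_i$ is a Laplace eigenfunction with eigenvalue larger than $4\pi-2\min K$. Moreover, every smoothly bounded open set $X\ne M$ is the positive set of a sign-changing function with $L_i<0$. Indeed, take $\varphi^k$ with $k$ large and odd, where $\varphi$ is smooth, $-\Delta\varphi=1$ in $X$, $\varphi=0$ on $\p X$ and $\varphi<0$ off $\overline X$.

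Our main theorem replaces ``$>0$'' in Theorem \ref{thm-sz} by ``$\ne0$''. A \emph{disc} is an open set homeomorphic to $\mathbb R^2$, and homology has integer coefficients.

\begin{thm}\label{main}
Let $h_1,h_2\in C^2(M)$ be positive somewhere, and suppose that
\begin{equation}\label{cond}
\Delta\log h_i(x)+4\pi-2K(x)\ne0\qquad\text{for all }x\in M_i^+,\quad i=1,2.
\end{equation}
Then each $L_i$ has constant sign on $M_i^+$, and \eqref{su3} has a solution unless one of the following holds.
\begin{itemize}
\item[\rm(E1)] $L_i<0<L_j$, where $\{i,j\}=\{1,2\}$, and $M_i^+$ is a disc.
\item[\rm(E2)] $L_1,L_2<0$, the sets $M_1^+,M_2^+$ are disjoint, and one of them is a disc.
\item[\rm(E3)] $L_1,L_2<0$, $M$ has positive genus, $M_1^+$ and $M_2^+$ are connected, $M_1^+\cap M_2^+$ is a nonempty disjoint union of discs, and the intersection product
\[
H_1(M_1^+)\otimes H_1(M_2^+)\to H_0(M_1^+\cap M_2^+)
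\]
is an isomorphism.
\end{itemize}
If $L_1,L_2>0$, the solution can be taken to minimize $J_{4\pi,4\pi}$.
\end{thm}

The model for (E3) is a pair of annuli crossing once. On the sphere only (E2) can occur, so \eqref{cond} gives a solution as soon as the two positive sets meet. This includes two overlapping discs, although for the scalar equation a disc admits the Kazdan--Warner obstruction.

None of the exceptions can be deleted, and the inequality has to be strict.

\begin{thm}\label{sharp}
\begin{itemize}
\item[\rm(a)] Let $z$ be an isothermal coordinate defined near $\{|z|\le R\}$, where $R>1$, and let $h_1=(1-|z|^2)_+^k$, extended by zero. Let $h_2$ either be positive on $M$ with $L_2>0$, or be nonnegative and vanish on $\{|z|\le R\}$. For large $k$ we have $L_1<0$ on $M_1^+$, and \eqref{su3} has no solution. Thus there are unsolvable systems of type {\rm(E1)} on every surface of positive genus, and of type {\rm(E2)} on every surface.
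\item[\rm(b)] On the square flat torus there is an unsolvable system of type {\rm(E3)}.
\item[\rm(c)] On the square flat torus there is an unsolvable system for which $M_1^+,M_2^+$ are disjoint annuli, $L_1\le0$ on $M_1^+$, and $L_2<0$ on $M_2^+$.
\end{itemize}
\end{thm}

We do not claim that every system in an exceptional configuration is unsolvable. When some $L_i$ is negative, we do not claim that our solutions are minimizers.

Theorem \ref{main} follows from a result in arbitrary rank. Embed $M$ smoothly in the unit sphere of some $\mathbb R^d$. For nonempty open sets $X_i\subset M$, $i\in I\subset\{1,\dots,N\}$, define the \emph{deleted join} $Z_I\subset(\mathbb R^d)^I$ by
\[
Z_I=\Big\{(t_ix_i)_{i\in I}:\ x_i\in X_i,\ t_i\ge0,\ \max_it_i=1,\ x_i\ne x_j\text{ if }i\sim j\text{ and }t_it_j>0\Big\}.
\]

\begin{thm}\label{rank}
Let $\rho\in(0,4\pi]^N$ and let $I$ be a set of critical indices. Let $f_1,\dots,f_N$ be continuous functions, each positive somewhere, and let $X_i=\{f_i>0\}$. Assume that $I=\emptyset$, or that $Z_I$ has nonzero reduced homology. Then there is $\delta>0$ such that \eqref{toda} has a solution for all $h_i\in C^2(M)$ satisfying $\|h_i-f_i\|_\infty<\delta$ and
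\begin{equation}\label{signs}
\begin{aligned}
&L_i<0\ \text{ on }\{h_i\ge\delta\}&&\text{for }i\in I,\\
&L_i>0\ \text{ on }\{h_i\ge\delta\}&&\text{for critical }i\notin I.
\end{aligned}
\end{equation}
If $I=\emptyset$, the solution minimizes $J_\rho$.
\end{thm}

One may always take $f_i=h_i$. The case $I=\emptyset$ is due to Sun and Zhu \cite{SZ3}, who also give an explicit $\delta$. The new cases are those with $I\ne\emptyset$.

\begin{cor}\label{cor}
Let $N\ge2$, and suppose that $\rho_i=4\pi$ and $L_i<0$ on $M_i^+$ for all $i$. If the sets $M_i^+$ are all disconnected, or if they all coincide, then \eqref{toda} has a solution.
\end{cor}

Here is an outline of the proof. The usual approach to the negative sign is to solve a supercritical problem and let $\rho_i\downarrow4\pi$. For sign-changing functions this needs a bound on $\int e^{u_i}$. For the scalar equation such a bound is proved in \cite{DLR} when zero is a regular value of $h$. We avoid the issue by staying in one sublevel set of the \emph{critical} functional, where the bound is automatic. The part of this sublevel set near infinity carries the topology of $Z_I$. If there is no solution, the sublevel set cannot be retracted onto that part, and this forces the gradient to point radially outward somewhere on every large sphere. Such points are exact solutions with slightly supercritical parameters, and they blow up. We then show that $\rho_i-4\pi$ has the sign of $L_i$ at the concentration point, which is a contradiction.

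Several ingredients have antecedents. Joins, and the removal of the diagonal, were used for positive $h_i$ and noncritical parameters by Malchiodi and Ruiz \cite{MR} and in \cite{BJMR}. The energy identity \eqref{ident} is a form of the duality in \cite{SW}; a related identity is used in \cite{SZ3}. Proposition \ref{sign} is a version of the Chen--Lin estimate \cite{CL02}, which was applied to Toda systems in \cite{JLW}. Our proof of it uses only two moment identities, obtained by the symmetrization familiar from chemotaxis \cite{SS}, and needs no description of the bubble.

Section 2 analyses sequences of bounded energy, and Section 3 studies the sublevel sets. Section 4 completes the existence proofs, and Section 5 proves Theorem \ref{sharp}. The letter $C$ denotes constants that may change. We pass to subsequences without comment and often omit the index $n$.

\section{Analysis on sequences of bounded energy}

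Let $G$ be the Green function, with $-\Delta G(\cdot,p)=\delta_p-1$ and mean value zero. It is bounded below, and $G=-\frac1{2\pi}\log d+O(1)$, where $d$ is the geodesic distance. Write
\[
G\nu=\int_MG(\cdot,p)\nu(p),\qquad\cG(\mu,\nu)=\int_M\mu\,G\nu,\qquad S(\mu)=\int_M\mu\log\mu.
\]
Let $E$ be the space of $v\in H^1(M)^N$ whose components have mean zero, with the inner product $\langle v,w\rangle=\sum a_{ij}\int\nabla v_i\cdot\nabla w_j$. For $v\in E$ put
\[
u=Av,\qquad\mu_i=\frac{e^{u_i}}{\int e^{u_i}},\qquad\kappa_i=\Big(\int h_ie^{u_i}\Big)^{-1},\qquad\sigma_i=\kappa_ih_ie^{u_i}.
\]
On the open set where all $\int h_ie^{u_i}>0$, the functional and its gradient are
\[
J_\rho(v)=\frac12\|v\|^2-\sum_i\rho_i\log\int_Mh_ie^{u_i},\qquad\nabla J_\rho(v)=v-(\rho_iG\sigma_i)_i.
\]
Critical points correspond to solutions $(u_i+\log\kappa_i)_i$ of \eqref{toda}. We write $J_\rho^c=\{J_\rho\le c\}$.

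For a probability density $\mu$, Jensen's inequality gives $S(\mu)\ge\int w\mu-\log\int e^w$. With $w=8\pi G\mu$ and \eqref{MT}, this yields
\begin{equation}\label{HLS}
0\le4\pi\cG(\mu,\mu)\le S(\mu)+C.
\end{equation}
We also use Young's inequality $ab\le a\log^+a+e^b$ for $a\ge0$, and the Brezis--Merle estimate \cite[Theorem 1]{BM} in the following form.
\begin{itemize}
\item[(BM)] If $|\nu^n|\wk\nu$ as measures and $q\,\nu(\{p\})<4\pi$, then $e^{q|G\nu^n|}$ is bounded in $L^1$ near $p$.
\end{itemize}

Put $V=(\rho_iG\mu_i)_i\in E$. Then $\langle v,V\rangle=\sum\rho_i\int u_i\mu_i$ and $\log\int e^{u_i}=\int u_i\mu_i-S(\mu_i)$. Completing the square gives
\begin{equation}\label{ident}
\begin{aligned}
J_\rho(v)={}&\frac12\|v-V\|^2+\sum_i\rho_i\big[S(\mu_i)-\rho_i\cG(\mu_i,\mu_i)\big]\\
&+\sum_{i<N}\rho_i\rho_{i+1}\cG(\mu_i,\mu_{i+1})-\sum_i\rho_i\log\int_Mh_i\mu_i.
\end{aligned}
\end{equation}
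If $\rho\in(0,4\pi]^N$, every term on the right is bounded below. Hence every term is bounded on $J_\rho^c$. In particular,
\begin{equation}\label{delta}
\int_Mh_ie^{u_i}\ge\int_Mh_i\mu_i\ge\delta\qquad\text{on }J_\rho^c.
\end{equation}
Here $\delta>0$ depends only on $M$, $N$, $c$, a lower bound for the $\rho_j$ and an upper bound for the $h_j$.

\begin{lem}\label{conc}
Let $\rho^n\to\rho$ in $(0,4\pi]^N$ and $v^n\in J_{\rho^n}^c$. Along a subsequence there is a set $B$ of critical indices of $\rho$ with these properties.
\begin{itemize}
\item[\rm(i)] For $i\notin B$, the sequences $S(\mu_i^n)$ and $\|v_i^n\|_{H^1}$ are bounded.
\item[\rm(ii)] For $i\in B$, $\mu_i^n\wk\delta_{p_i}$ and $\sigma_i^n\wk\delta_{p_i}$, where $h_i(p_i)\ge\delta$.
\item[\rm(iii)] If $i,j\in B$ and $i\sim j$, then $p_i\ne p_j$.
\end{itemize}
\end{lem}

\begin{proof}
We may assume that each $S(\mu_i^n)$ is bounded or tends to infinity. Let $B$ be the set of indices of the second kind. Then (i) follows from \eqref{HLS} and the bound on $\|v-V\|$.

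Let $i\in B$ and $\mu=\mu_i^n$. We have $S(\mu)\le\rho_i^n\cG(\mu,\mu)+C$, so \eqref{HLS} forces $\rho_i=4\pi$. Suppose the weak limit of $\mu$ is not a Dirac mass. Then there are $r,\theta\in(0,1)$ such that $\int_{B_r(x)}\mu\le\theta$ for all $x$ and large $n$. Choose $\theta'\in(\theta,1)$ and apply Young's inequality with $b=2\theta'\log(1/d)$. Since $d^{-2\theta'}$ is integrable,
\[
4\pi\cG(\mu,\mu)\le\frac1{\theta'}\iint_{d(x,x')<r}\mu(x)\,\mu(x')\log^+\mu(x')+C\le\frac\theta{\theta'}S(\mu)+C.
\]
This bounds $S(\mu)$, a contradiction. So $\mu\wk\delta_{p_i}$, and \eqref{delta} gives the rest of (ii). Finally, (iii) holds because $\cG(\mu_i,\mu_{i+1})$ is bounded.
\end{proof}

We now turn to solutions. Suppose that $v_j=\tau_jG\sigma_j$ for all $j$, with $\tau_j$ and $\|\sigma_j\|_{L^1}$ bounded. Take an isothermal coordinate $z$ with $g=e^\phi|dz|^2$, and a coordinate disc $D$ compactly contained in the chart. Let $\Delta_0$ be the Euclidean Laplacian, so that $\Delta_0\phi=-2Ke^\phi$. Put $\p=\p/\p z$ and $s_j=e^\phi\sigma_j$. Integrals in the chart are taken with respect to Lebesgue measure. On $D$,
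\begin{equation}\label{rep}
v_j(z)=-\frac{\tau_j}{2\pi}\int_D\log|z-z'|\,s_j(z')+\psi_j(z),\qquad\Delta_0\psi_j=\tau_je^\phi.
\end{equation}
The functions $\psi_j$ are bounded in $L^1(D)$, hence in $C^3$ on compact subsets of $D$.

Fix $i$ with $h_i\ge0$ on $D$, and put
\[
\Phi=\log h_i+\phi+2\psi_i-\sum_{j\sim i}v_j.
\]
Then $s_i=\kappa_i\exp\big(\Phi-\frac{\tau_i}\pi\int_D\log|z-z'|s_i(z')\big)$. Let $\xi$ be a complex $C^1$ function such that $\xi s_i$ has compact support in $D$. Expanding $\int\p(\xi s_i)=0$ and symmetrizing, we get
\begin{equation}\label{moment}
\int_D(\p\xi+\xi\,\p\Phi)s_i=\frac{\tau_i}{4\pi}\iint_{D\times D}\frac{\xi(z)-\xi(z')}{z-z'}\,s_i(z)s_i(z').
\end{equation}

The next lemma controls the neighbouring components.

\begin{lem}\label{pot}
Let $z_0\in D$ and $0<P\le C$, and write $\zeta=z-z_0$. Suppose that $|f|\le C(|\zeta|^2+P)^{3/4}$ on $D$. Then there are bounded constants $a,b$ such that
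\[
\int_D\frac{f(z')}{z-z'}=a+b\zeta+O(|\zeta|^2+P)\qquad\text{on }D.
\]
\end{lem}

\begin{proof}
Let $\zeta'=z'-z_0$. The region $|\zeta'|\le\sqrt P$ contributes $O(P^{5/4})$. Elsewhere $|f(z')|\le C|\zeta'|^{3/2}$, and we use
\[
\frac1{\zeta-\zeta'}=-\frac1{\zeta'}-\frac\zeta{\zeta'^2}+\frac{\zeta^2}{\zeta'^2(\zeta-\zeta')}.
\]
The lemma follows since $\int_D|\zeta'|^{-1/2}|\zeta-\zeta'|^{-1}\le C$.
\end{proof}

\begin{prop}\label{sign}
Let $v_j^n=\tau_j^nG\sigma_j^n$ for all $j$, where $\tau^n\to\rho$ and $\|\sigma_j^n\|_{L^1}\le C$. Fix $i$ with $\rho_i=4\pi$. The functions $h_j$ with $j\ne i$ may depend on $n$. Suppose that $\sigma_i^n\wk\delta_p$, that $h_i(p)>0$, and that
\begin{itemize}
\item[\rm(a)] $v_j^n\ge-C$ on $M$ for all $j$;
\item[\rm(b)] $v_i^n$ is locally bounded on $M\setminus\{p\}$;
\item[\rm(c)] $v_j^n\le C$ and $|\sigma_j^n|\le Ce^{-v_i^n}$ near $p$ for $j\sim i$.
\end{itemize}
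Then there are numbers $P_n>0$ such that $\tau_i^n-4\pi=\big(\pi L_i^\rho(p)+o(1)\big)P_n$.
\end{prop}

\begin{proof}
Write $s=s_i$, $\tau=\tau_i^n$ and $\kappa=\kappa_i$. Choose the coordinate with $z(p)=0$ and $\phi(0)=0$. Choose $D$ centred at $0$ so small that $h_i>0$ on $\overline D$ and (c) holds on $D$. By (a) and (b),
\begin{equation}\label{tail}
|\sigma_i|\le C_r\kappa\qquad\text{outside }\{|z|<r\},\quad\text{for every small }r>0.
\end{equation}
Let $z_n$ be the centre of mass of $s$ on $D$, and put
\[
\zeta=z-z_n,\qquad m_l=\int_D\zeta^ls,\qquad P=\int_D|\zeta|^2s.
\]
Then $z_n\to0$, $P\to0$, $m_1=0$ and $m_0=1+O(\kappa)$.

\emph{Step 1: the error terms.} By (c) we have $s/\kappa\ge C^{-1}e^{2v_i}$ on $D$. Also $v_i\to4\pi G(\cdot,p)$ in $L^1$. Fatou's lemma gives $\liminf P/\kappa\ge C^{-1}\int_D|z|^{-2}=\infty$. Together with \eqref{tail}, this shows that
\begin{equation}\label{small}
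\kappa=o(P),\qquad\int_D\omega(|\zeta|)\,|\zeta|^2s=o(P)
\end{equation}
for every bounded function $\omega$ with $\omega(r)\to0$ as $r\to0$.

\emph{Step 2: expansion of $\p\Phi$.} By \eqref{tail} and the Green representation, $\psi_i$ is bounded on all of $D$. So \eqref{rep} and Jensen's inequality give
\[
e^{-v_i}\le C\big(|\zeta|^2+P/m_0\big)^{\tau m_0/4\pi}\le C(|\zeta|^2+P)^{3/4}\qquad\text{on }D.
\]
By (c), Lemma \ref{pot} applies to $s_j$ for $j\sim i$. Apart from the logarithmic potentials of these $s_j$, the function $\Phi$ consists of $\log h_i+\phi+2\psi_i-\sum_{j\sim i}\psi_j$. The second derivatives of this function are bounded and equicontinuous on $\frac12D$, and its Laplacian at $z_n$ tends to $L_i^\rho(p)$. Therefore, on $\frac12D$,
\begin{equation}\label{expand}
\p\Phi=a_n+b_n\zeta+\tfrac14\big(L_i^\rho(p)+o(1)\big)\bar\zeta+O\big(\omega(|\zeta|)|\zeta|+P\big),
\end{equation}
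with $a_n,b_n$ bounded and $\omega$ as in Step 1.

\emph{Step 3: two moments.} Let $\chi$ be a cutoff supported in $\frac12D$ and equal to $1$ on $\frac14D$. We apply \eqref{moment} with $\xi=\chi\zeta^l$. By \eqref{tail}, the cutoff only produces errors $O(\kappa)$. For $l=3$, using $m_1=0$ and \eqref{small}, we get
\[
\Big(3-\frac{\tau m_0}{2\pi}\Big)m_2=O(\kappa)+O\Big(\int_D|\zeta|^3s\Big)=o(P).
\]
The factor on the left tends to $1$, so $m_2=o(P)$. For $l=1$, \eqref{expand} and \eqref{small} give
\[
m_0+b_nm_2+\tfrac14L_i^\rho(p)P=\frac\tau{4\pi}m_0^2+o(P).
\]
Since $m_0=1+o(P)$ and $m_2=o(P)$, the proposition follows.
\end{proof}

\begin{lem}\label{verify}
In Lemma \ref{conc}, suppose in addition that $v_j^n=\tau_j^nG\sigma_j^n$ for all $j$, where $\tau^n\to\rho$. Then Proposition \ref{sign} applies to every $i\in B$, with $p=p_i$.
\end{lem}

\begin{proof}
By \eqref{delta}, $|\sigma_j|\le C\mu_j\le Ce^{u_j}$. If $j\notin B$, then $v_j$ is uniformly bounded, by the bound on $S(\mu_j)$ and Young's inequality.

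If $j\in B$, the negative part $\sigma_j^-$ tends to $0$ in $L^1$, and $-v_j\le\tau_jG\sigma_j^-+C$. By (BM), for every finite $q$ the function $e^{-v_j}$ is bounded in $L^q(M)$, and $e^{v_j}$ is bounded in $L^q_{\rm loc}(M\setminus\{p_j\})$. Since $u_j=2v_j-\sum_{l\sim j}v_l$, it follows that $\sigma_j$ is bounded in $L^2_{\rm loc}(M\setminus\{p_j\})$. So $v_j$ is locally bounded away from $p_j$, which is (b). As $\sigma_j\ge0$ near $p_j$, the function $\sigma_j^-$ is bounded in $L^2(M)$. This gives (a).

If $j\sim i$, then $v_j$ is bounded near $p_i$ by Lemma \ref{conc}(iii). By (a), $|\sigma_j|\le Ce^{u_j}\le Ce^{-v_i}$ there. This is (c).
\end{proof}

\section{The topology of the sublevel sets}

Let $\rho$, $I$, $f_i$ and $X_i$ be as in Theorem \ref{rank}. If $I\ne\emptyset$, fix a compact set $\cK\subset Z_I$ carrying a nonzero reduced homology class of $Z_I$. The inclusion $\cK\subset Z_I$ is then not null-homotopic. Put
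\[
\cC=\{\theta y:y\in\cK,\ 0\le\theta\le1\},\qquad\cC^\circ=\{\theta y:y\in\cK,\ 0\le\theta<1\}.
\]
If $I=\emptyset$, let $\cC=\cC^\circ$ be a single point. We write points of $\cC$ as $y=(t_ix_i)$, and set $t_i=0$ for $i\notin I$. By compactness there is $\gamma>0$, smaller than the injectivity radius, such that on $\cC$
\begin{equation}\label{sep}
t_i\ge\tfrac12\ \Rightarrow\ B_\gamma(x_i)\subset X_i,\qquad\quad
t_i,t_j\ge\tfrac12,\ i\sim j\ \Rightarrow\ d(x_i,x_j)\ge\gamma.
\end{equation}

\begin{lem}\label{test}
There are $c\in\mathbb R$, $\delta_0>0$ and a continuous map $\Gamma:\cC^\circ\to E$ with these properties.
\begin{itemize}
\item[\rm(i)] $\Gamma(\cC^\circ)\subset J_{\rho'}^c$ whenever $\|h_i-f_i\|_\infty\le\delta_0$ for all $i$, $\rho'\in(0,4\pi]^N$, and $\rho'_i=4\pi$ for $i\in I$.
\item[\rm(ii)] $\|\Gamma(y)\|\to\infty$ uniformly as $\max t_i\to1$.
\item[\rm(iii)] The measure $\mu_i$ associated with $\Gamma(y)$ extends weakly continuously to $y\in\cC$. It equals $\delta_{x_i}$ if $t_i=1$, and is absolutely continuous otherwise.
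\end{itemize}
\end{lem}

\begin{proof}
Put $q_i=1-t_i+t_id(\cdot,x_i)^2$ and $w_i=-\log q_i$. Given smooth functions $\varphi_i$, let $\Gamma(y)$ be $w+A^{-1}\varphi$ minus its mean value. This is continuous in $y$, by dominated convergence for the gradients. The density $\mu_i$ is proportional to
\[
e^{\varphi_i}q_i^{-2}\prod_{j\sim i}q_j.
\]
By \eqref{sep}, if $t_i\ge\frac12$ then the last product is bounded below on $B_{\gamma/2}(x_i)$. This gives (iii).

To choose $\varphi_i$, take a smooth function $\beta_i\ge0$, not identically zero, supported in $X_i$ and positive at all the points $x_i$ that occur with $t_i=1$. Let $\mu_i^0$ be the measure obtained with $\varphi=0$. Then $\int\beta_if_i\,d\mu_i^0$ is continuous and positive on $\cC$. So if $e^{\varphi_i}=1+\Lambda\beta_i$ with $\Lambda$ large, we have $\int f_i\,d\mu_i\ge2\delta_0$ on $\cC$ for some $\delta_0>0$. Hence $\int h_i\,d\mu_i\ge\delta_0$ for the functions $h_i$ in (i).

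The $w_i$ are bounded in $L^1$, and polar coordinates give
\[
\int_M|\nabla w_i|^2=4\pi\log\frac1{1-t_i}+O(1),\qquad\int_Me^{u_i}\ge\frac{C^{-1}}{1-t_i}.
\]
We have $|\nabla w_i|\le2/d(\cdot,x_i)$, and $\nabla w_i$ is bounded if $t_i\le\frac12$. So \eqref{sep} gives $\int\nabla w_i\cdot\nabla w_j=O(1)$ for $i\sim j$. Therefore
\[
\frac12\|\Gamma(y)\|^2=4\pi\sum_{i\in I}\log\frac1{1-t_i}+O(1),
\]
and (i) and (ii) follow.
\end{proof}

We now fix $\delta\in(0,\delta_0]$ such that \eqref{delta} holds on $J_{\rho'}^c$ whenever $\|h_i-f_i\|_\infty\le\delta_0$ and $\rho_i/2\le\rho'_i\le\rho_i$ for all $i$. This is the number $\delta$ in Theorem \ref{rank}. From now on $\|h_i-f_i\|_\infty<\delta$, so that $\{h_i\ge\delta\}\subset X_i$.

For the rest of this section assume $I\ne\emptyset$, and fix $\rho'$ in the above range whose set of critical indices is exactly $I$. Write
\[
J=J_{\rho'},\qquad\mathcal N_T=\{v\in J^c:\|v\|\ge T\}.
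\]

\begin{lem}\label{noretr}
For large $T$ there is no retraction of $J^c$ onto $\mathcal N_T$.
\end{lem}

\begin{proof}
Let $b_i(v)=\int_Mx\,\mu_i(x)\in\mathbb R^d$. Since $M$ lies in the unit sphere, the barycentre of a probability measure on $M$ has norm $1$ exactly when the measure is a Dirac mass. Let $\Pi$ be the nearest point projection onto $M$, defined near $M$. If $\alpha>0$ is small, the following statements hold.
\begin{enumerate}
\item If $v\in J^c$ and $|b_i|\ge1-2\alpha$, then $\Pi(b_i)$ is defined and lies in $X_i$. If also $j\sim i$ and $|b_j|\ge1-2\alpha$, then $\Pi(b_i)\ne\Pi(b_j)$.
\item If $v=\Gamma(y)$ and $|b_i|\ge1-2\alpha$, then $t_i\ge\frac12$ and $d(\Pi(b_i),x_i)<\gamma/2$.
\end{enumerate}
The first follows by contradiction from Lemma \ref{conc}, since densities with $S(\mu)$ bounded cannot converge to a Dirac mass. The second follows from Lemma \ref{test}(iii) and the compactness of $\cC$. By Lemma \ref{conc} again, if $T$ is large then $\max_{i\in I}|b_i|\ge1-\alpha$ on $\mathcal N_T$.

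Let $\eta$ be continuous and nondecreasing, with $\eta=0$ on $[0,1-2\alpha]$ and $\eta=1$ on $[1-\alpha,1]$. Then
\[
\Psi(v)=\big(\eta(|b_i|)\,\Pi(b_i)\big)_{i\in I}
\]
defines a continuous map $\mathcal N_T\to Z_I$.

Take $\theta<1$ close to $1$. For $y=(t_ix_i)\in\cK$ we have $\Gamma(\theta y)\in\mathcal N_T$. Write $\Psi(\Gamma(\theta y))=(t_i'x_i')$. By Lemma \ref{test}(iii), $t_i=1$ implies $t_i'=1$. By statement 2, $t_i'>0$ implies $t_i\ge\frac12$ and $d(x_i',x_i)<\gamma/2$. First move each $x_i'$ to $x_i$ along the minimizing geodesic, and then move $t'$ linearly to $t$. By \eqref{sep} this homotopy stays in $Z_I$. Thus $y\mapsto\Psi(\Gamma(\theta y))$ is homotopic to the inclusion $\cK\subset Z_I$.

If $r:J^c\to\mathcal N_T$ were a retraction, the maps $y\mapsto\Psi(r(\Gamma(\vartheta y)))$, $0\le\vartheta\le\theta$, would join this map to a constant. This contradicts the choice of $\cK$.
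\end{proof}

\begin{lem}\label{radial}
Suppose that $J$ has no critical point in $J^c$. Then for every large $T$ there are $v\in J^c$ and $\lambda>0$ with $\|v\|=T$ and $\nabla J(v)=\lambda v$.
\end{lem}

\begin{proof}
Let $T$ be as in Lemma \ref{noretr}, with $T^2/2>c+\sum\rho_i'\log\max h_i$, and suppose there is no such $v$. Put $\mathcal B=\{v\in J^c:\|v\|\le T\}$ and $\mathcal T(v)=(\rho'_iG\sigma_i)_i$. By \eqref{MT} and \eqref{delta}, the set $\mathcal B$ is weakly closed, and $\mathcal T$ maps weakly convergent sequences in $\mathcal B$ to strongly convergent ones. Hence $\nabla J=\mathrm{id}-\mathcal T$ is bounded, and bounded away from zero, on $\mathcal B$.

Let $\mathbf n=\nabla J/\|\nabla J\|$. We claim that
\begin{equation}\label{angle}
\sup_{v\in\mathcal B}\,\langle\mathbf n(v),v/T\rangle<1.
\end{equation}
Otherwise there are $v^n\wk v$ in $\mathcal B$ with $\|v^n\|\to T$ and $\mathbf n(v^n)-v^n/T\to0$. Then $\nabla J(v^n)-\lambda v^n\to0$ for some $\lambda>0$. In other words, $(1-\lambda)v^n\to\mathcal T(v)$ strongly. If $\lambda\ne1$, then $v^n\to v$ strongly and $\nabla J(v)=\lambda v$, which we have excluded. If $\lambda=1$, then $\sigma_i\equiv1$ at $v$. Thus $h_ie^{u_i}$ is constant, and the constant is at most $\max h_i$ because $u_i$ has mean zero. Then
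\[
\lim J(v^n)\ge T^2/2-\sum\rho_i'\log\max h_i>c,
\]
a contradiction. This proves \eqref{angle}.

The vector field $Y(v)=v/T-\mathbf n(v)$ is locally Lipschitz near $\mathcal B$ and bounded on $\mathcal B$. By \eqref{angle}, $\langle\nabla J,Y\rangle$ is at most a negative constant on $\mathcal B$, and $\langle Y,v\rangle>0$ at the points of $\mathcal B$ with $\|v\|=T$. Since $J$ is bounded below, every trajectory starting in $\mathcal B$ reaches the sphere $\|v\|=T$ in finite time. It does so transversally, so the hitting time is continuous. The hitting point, extended by the identity on $\mathcal N_T$, is a retraction of $J^c$ onto $\mathcal N_T$. This contradicts Lemma \ref{noretr}.
\end{proof}

\section{Completion of the proofs of the existence theorems}

\begin{proof}[Proof of Theorem \ref{rank}]
Assume \eqref{signs}. For small $\ep>0$ let $\rho_i^\ep=4\pi-\ep$ if $i$ is critical and $i\notin I$, and let $\rho_i^\ep=\rho_i$ otherwise. Since $\{h_i\ge\delta\}$ is compact, \eqref{signs} still holds for $L_i^{\rho^\ep}$.

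\emph{Step 1: $J_{\rho^\ep}$ has a critical point $v^\ep\in J_{\rho^\ep}^c$.} If $I=\emptyset$, the set $J_{\rho^\ep}^c$ is nonempty by Lemma \ref{test} and bounded by Lemma \ref{conc}. It is also weakly closed, so we can take $v^\ep$ to be a minimizer.

Let $I\ne\emptyset$, and suppose there is no such critical point. Lemma \ref{radial}, with $\rho'=\rho^\ep$, gives $v^n\in J_{\rho^\ep}^c$ and $\lambda_n>0$ with
\begin{equation}\label{eqlam}
\|v^n\|\to\infty,\qquad(1-\lambda_n)v_j^n=\rho_j^\ep G\sigma_j^n\quad\text{for all }j.
\end{equation}
The set $B$ of Lemma \ref{conc} is nonempty and contained in $I$. Fix $i\in B$. By \eqref{ident}, $v_i^n-4\pi G\mu_i^n$ is bounded in $H^1$. So in $L^1$ we have
\[
v_i^n\to4\pi G(\cdot,p_i)+w\quad\text{with }w\in H^1,\qquad G\sigma_i^n\to G(\cdot,p_i).
\]
As $G(\cdot,p_i)\notin H^1$, \eqref{eqlam} forces $\lambda_n\to0$. Thus $v^n$ solves the system with parameters $\tau^n=\rho^\ep/(1-\lambda_n)\to\rho^\ep$, and $\tau_i^n>4\pi$. Lemma \ref{verify} and Proposition \ref{sign} give $L_i^{\rho^\ep}(p_i)\ge0$. Since $h_i(p_i)\ge\delta$, this contradicts \eqref{signs}.

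\emph{Step 2: $\ep\to0$.} Apply Lemma \ref{conc} to $v^\ep$, and suppose that $i\in B$. If $i\in I$, then $\rho_i^\ep=4\pi$, so Lemma \ref{verify} and Proposition \ref{sign} give $L_i(p_i)=0$. If $i\notin I$, then $i$ is critical and $\rho_i^\ep<4\pi$, so they give $L_i(p_i)\le0$. Both contradict \eqref{signs}. Hence $B=\emptyset$ and $v^\ep$ is bounded in $E$. By the equation and \eqref{delta}, it converges strongly to a critical point of $J_\rho$. This is a classical solution by elliptic regularity. If $I=\emptyset$, it is a limit of minimizers, and hence a minimizer.
\end{proof}

It remains to study $Z_I$. Cover it by the open sets $U_i=\{t_i>0\}$. For nonempty $\Sigma\subset I$, raise $t_i$ to $1$ for $i\in\Sigma$ and then lower the other $t_i$ to $0$. This shows that
\begin{equation}\label{cover}
\bigcap_{i\in\Sigma}U_i\simeq F_\Sigma:=\Big\{(x_i)\in\prod_{i\in\Sigma}X_i:\ x_i\ne x_j\text{ if }i\sim j\Big\}.
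\end{equation}
Recall that the homology groups of an open subset of $M$ are free, and that such a set is acyclic only if it is a disc.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose $L_i>0$ on a component $\Omega$ of $M_i^+$. Consider the function equal to $\log h_i$ on $\Omega$ and to $-\infty$ elsewhere. It is upper semicontinuous, and it becomes subharmonic in each small chart after adding $C|z|^2$. So it is locally integrable, and $M\setminus\Omega$ has measure zero (compare \cite[Proposition 1.3]{SZ3}). Hence $\Omega=M_i^+$. This shows that $L_i$ has constant sign.

Apply Theorem \ref{rank} with $f_i=h_i$ and $I=\{i:L_i<0\}$. If $I=\emptyset$ we obtain a minimizer. If $I=\{i\}$, then $Z_I=M_i^+$, which is acyclic only in case (E1).

Let $I=\{1,2\}$, and write $X=M_1^+$, $Y=M_2^+$ and $F=F_I$. Suppose that $Z_I$ is acyclic. We must show that (E2) or (E3) holds. By \eqref{cover} and the Mayer--Vietoris sequence, $\tilde H_k(F)\to\tilde H_k(X)\oplus\tilde H_k(Y)$ is an isomorphism for all $k$. This map factors through
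\[
\tilde H_k(X\times Y)=\tilde H_k(X)\oplus\tilde H_k(Y)\oplus Q_k,\qquad Q_k=\bigoplus_{a+b=k}\tilde H_a(X)\otimes\tilde H_b(Y).
\]
So $\tilde H_k(F)$ embeds in $\tilde H_k(X\times Y)$ as a complement of $Q_k$. The exact sequence of the pair and the Thom isomorphism for the diagonal give
\begin{equation}\label{Q}
Q_k\cong H_k(X\times Y,F)\cong H_{k-2}(X\cap Y).
\end{equation}
Up to sign, this isomorphism is the intersection product.

If $X\cap Y=\emptyset$, all $Q_k$ vanish. Then $X$ or $Y$ is acyclic, which is (E2).

Let $X\cap Y\ne\emptyset$. The composition $Q_2\to H_0(X\cap Y)\to\mathbb Z$ is onto and is given by the intersection number in $M$. It vanishes on $H_2\otimes\tilde H_0$ and on $\tilde H_0\otimes H_2$. Hence $M$ has positive genus, and $H_1(X)$ and $H_1(Y)$ are nonzero. Since $Q_1=0$ by \eqref{Q}, both $X$ and $Y$ are connected, and $Q_2=H_1(X)\otimes H_1(Y)$. If $X=M$, then $Q_2$ has rank at least two while $H_0(X\cap Y)=\mathbb Z$. So $X\ne M$, and likewise $Y\ne M$. Then $Q_3=0$, so $H_1(X\cap Y)=0$ and every component of $X\cap Y$ is a disc. This is (E3).
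\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We show that $Z_I$ is not acyclic, where $I=\{1,\dots,N\}$ and $X_i=M_i^+$. The space $Z_I$ lies in the join of the $X_i$. Suppose that the $X_i$ carry nonzero reduced homology classes with pairwise disjoint supports. The join of these classes lies in $Z_I$, and it is nonzero by the K\"unneth formula for joins. This covers the case where all $X_i$ are disconnected. It also covers the case $X_i=X$ with $H_1(X)\ne0$, by taking parallel copies of a simple closed curve.

The remaining cases are that all $X_i$ equal one sphere or one disc. For the sphere, each $F_\Sigma$ is homotopy equivalent to a nonempty product of spheres $S^2$. By \eqref{cover}, the Euler characteristic of $Z_I$ is even, so it is not $1$. For the disc, $F_\Sigma$ is homotopy equivalent to a torus whose dimension is the number of adjacent pairs in $\Sigma$. In the Mayer--Vietoris spectral sequence of \eqref{cover}, the only nonzero term in the rows $q\ge N-1$ is $H_{N-1}(F_I)=\mathbb Z$, which lies in the last column. It survives, so $H_{2N-2}(Z_I)\ne0$.
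\end{proof}

\section{Proof of Theorem \ref{sharp}}

In this section $N=2$, $\rho=(4\pi,4\pi)$ and $h_i\ge0$. For a solution, the $\sigma_i$ are probability densities. The functions $v_i=4\pi G\sigma_i$ are bounded below and bounded in $L^1$. We use three tools.

First, integrate $\operatorname{div}(\sigma_i\xi)$ for a $C^1$ vector field $\xi$, sum over $i$ and symmetrize. This gives
\begin{equation}\label{virial}
\sum_i\int_M(\operatorname{div}\xi+\xi\cdot\nabla\log h_i)\sigma_i=-2\pi\sum_{i,j}a_{ij}\iint H_\xi(p,p')\,\sigma_i(p)\sigma_j(p'),
\end{equation}
where $H_\xi=\xi(p)\cdot\nabla_pG+\xi(p')\cdot\nabla_{p'}G$ satisfies $|H_\xi|\le C\|\xi\|_{C^1}$.

Second, we use Bol's inequality \cite{Ba,Su}. Let $s>0$ be $C^2$ near a closed Euclidean disc $\overline D$, with $-\Delta_0\log s\le8\pi s$ and $m=\int_Ds\le1$. Then
\begin{equation}\label{bol}
\Big(\int_{\p D}\sqrt s\Big)^2\ge4\pi m(1-m).
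\end{equation}

Third, since $\sigma_i\le C\kappa_ih_ie^{2v_i}$, (BM) and elliptic estimates give the following for a sequence of solutions.
\begin{itemize}
\item[(R)] Suppose that $\kappa_ih_i\le C$ near $p$, and that the limit of $\sigma_i$ has mass less than $\frac12$ at $p$. Then, near $p$, $\sigma_i$ is bounded and $v_i$ converges in $C^1$.
\end{itemize}

\begin{proof}[Proof of (a)]
Since $\Delta_0\log(1-|z|^2)\le-4$, we have $L_1<0$ for large $k$. Suppose there are solutions for a sequence $k\to\infty$. Let $D=\{|z|<R\}$. We claim that
\begin{equation}\label{claim}
s_2\le Ce^{-v_1}\qquad\text{on }D.
\end{equation}

Assume this for the moment. Let $z_0$ be the centre of mass of $s_1$, and put $\zeta=z-z_0$ and $P=\int|\zeta|^2s_1>0$. By Jensen's inequality, $e^{-v_1}\le C(|\zeta|^2+P)$ on $D$. For $i=1$, write $\Phi=k\log(1-|z|^2)+W$. Lemma \ref{pot} gives $\nabla W=\text{const}+O(|\zeta|+P)$ on the unit disc. Since $\int s_1=1$, the real part of \eqref{moment} with $\xi=\zeta$ says that $\int\zeta\cdot\nabla\Phi\,s_1=0$. The Hessian of $\log(1-|z|^2)$ is at most $-2$ times the identity, and $\int\zeta s_1=0$. Hence
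\[
2kP\le\int\zeta\cdot\nabla W\,s_1\le CP,
\]
which is impossible for large $k$.

The claim is trivial if $h_2=0$ on $D$. So let $h_2>0$ and $L_2>0$. Apply \eqref{virial} with a field equal to $z$ on the unit disc. It gives $k\int|z|^2s_1\le C$, so $\sigma_1\wk\delta_0$, where $0$ denotes the centre of $D$. By Jensen's inequality, $\kappa_2\le C$ and $\kappa_1^{-1}\ge C_r^{-1}(1-r^2)^k$ for $0<r<1$. So $\kappa_1h_1$ is locally bounded away from $0$, and by (R) the same is true of $v_1$. If the limit of $\sigma_2$ has no atom, then (R) bounds $v_2$ and \eqref{claim} follows.

Suppose instead that this limit has an atom of mass $t>0$ at $p$. By (R) there are at most two atoms. Away from them and from $0$, $\sigma_2$ converges locally uniformly to an integrable function. In any isothermal chart,
\[
-\Delta_0\log s_2=8\pi s_2-4\pi s_1-e^\phi L_2\le8\pi s_2,
\]
so \eqref{bol} applies on the discs $D_r$ of radius $r$ centred at $p$. Let $s^\infty$ be the limit of $s_2$. By integrability, $r\int_{\p D_r}s^\infty\to0$ along some sequence $r\to0$. So \eqref{bol} and the Cauchy--Schwarz inequality give $t(1-t)\le0$. Thus $\sigma_2\wk\delta_p$.

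If $p\ne0$, Proposition \ref{sign} applies with $i=2$ and $\tau_2^n=4\pi$. It gives $L_2(p)=0$, a contradiction. If $p=0$, then $\sigma_2/\kappa_2$ converges locally uniformly away from $0$ to $h_2e^{4\pi G(\cdot,0)}$, which is comparable to $|z|^{-2}$ near $0$. In \eqref{bol} on $D_r$ we have $m\to1$ and $1-m=\int_{M\setminus D_r}\sigma_2$. Dividing by $\kappa_2$ and letting $k\to\infty$, we get $C\ge\log(1/r)$ for all small $r$. This is absurd, and \eqref{claim} is proved.

Finally, in positive genus there is $h_2>0$ with $L_2>0$: solve $\Delta\log h_2=2K-2\int_MK$. For (E2), take $h_2=\varphi_+^l$ with $l$ large, where $\varphi$ is the function from the introduction for a set $X$ whose closure is disjoint from $\overline D$.
\end{proof}

\begin{proof}[Proof of (b) and (c)]
Let $M=\mathbb R^2/\mathbb Z^2$, with coordinate $z=x+\mathrm iy$. Let $\ell_\ep$ be the mollification of $\log|w|^2$ at scale $\ep$, by a nonnegative radial mollifier that is supported in the unit disc and positive at $0$. Then $\ell_\ep$ is radial and subharmonic, and equals $\log|w|^2$ for $|w|\ge\ep$. It has a nondegenerate minimum at $0$ and a positive radial derivative elsewhere. Put
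\[
h_1=\beta(y)\exp\big(-k\,\ell_\ep(\cos\pi z)\big)\quad\text{for }|y|<\tfrac14,\qquad h_1=0\quad\text{elsewhere}.
\]
Note that $|\cos\pi z|^2=\cos^2\pi x+\sinh^2\pi y$. As $\ep\to0$, the function $h_1$ develops a pole at $e_1=(\frac12,0)$. On compact sets not containing $e_1$ it is eventually independent of $\ep$.

For (b), take $k=3$, $\beta=(1-16y^2)^3$ and $h_2(x,y)=h_1(y,x)$. The pole of $h_2$ is $e_2=(0,\frac12)$. We have $L_i\le4\pi-96<0$, and the positive sets are annuli crossing once.

For (c), take $\beta=e^{-2\pi y^2}\beta_0(y)$. Here $\beta_0$ is smooth, positive, even and log-concave on $(-\frac14,\frac14)$. It equals $1$ for $|y|\le\frac18$, and is a multiple of $(\frac14-|y|)^3$ near the endpoints. Take $h_2=(1-64(y-\frac12)^2)_+^3$ for $0\le y\le1$. The exponent $k\ge3$ will be fixed in Step 4. Then $L_1\le0$ and $L_2<0$.

Suppose there are solutions for a sequence $\ep\to0$. In both cases $h_2=0$ near $e_1$. So $v_2$ is bounded in $C^2$ near $e_1$, and
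\begin{equation}\label{pole}
\sigma_1\ge C^{-1}\kappa_1h_1\qquad\text{near }e_1.
\end{equation}
Since $\int h_1\to\infty$ on every neighbourhood of $e_1$, we have $\kappa_1\to0$.

\emph{Step 1: the limit of $\sigma_1$ has an atom $p_1\ne e_1$.} Otherwise (R) gives $\sigma_1\le C\kappa_1$ locally away from $e_1$. Use $w=\cos\pi z$ as a coordinate on a small disc $D$ around $e_1$. Then $\Phi=-k\ell_\ep(w)+W$, with $W$ bounded in $C^2(\frac12D)$.

After the rescaling $w=\ep w'$, and up to a constant, $\Phi$ converges to $-k\ell_1$ in $C^2$ on $|w'|\le1$. So $\Phi$ has a critical point $w_*=o(\ep)$, and $(w-w_*)\cdot\nabla\Phi\le0$ for $|w|\le\ep$. For $|w|\ge\ep$ we have
\[
(w-w_*)\cdot\nabla\Phi=-2k+o(1)+O(|w|).
\]
This is at most $-1$ for $\ep\le|w|\le2r$, with $r$ small and fixed. Apply \eqref{moment} with $\xi=\chi\,(w-w_*)$, where $\chi\ge0$ is supported in $|w|\le2r$ and equals $1$ on $|w|\le r$. Since $\int_Ds_1=1+O(\kappa_1)$, we obtain
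\[
\int_{\ep\le|w|\le r}s_1\le C\kappa_1.
\]
This contradicts \eqref{pole}.

\emph{Step 2: $p_1\in M_1^+$ and $\sigma_1\wk\delta_{p_1}$.} Apply \eqref{virial} with $\xi=-\chi\,(\sin2\pi x,\sin2\pi y)$. Here $\chi\ge0$ equals $1$ near $p_1$ and vanishes near the poles. In case (c) it also vanishes on the support of $h_2$. We have $\xi\cdot\nabla\log h_i\ge-C$ on $M_i^+$, and $\xi\cdot\nabla\log h_i\ge C^{-1}|\nabla\log h_i|-C$ on the part of $M_i^+$ near $p_1$. Hence $|\nabla\log h_i|\sigma_i$ is bounded in $L^1$ near $p_1$, for $i=1,2$. In particular $p_1\notin\p M_1^+$.

Let $t_1>0$ and $t_2\ge0$ be the limiting masses of $\sigma_1$ and $\sigma_2$ at $p_1$. Apply \eqref{virial} to the field $z-p_1$, cut off at scale $r$. The kernel $H_\xi$ is bounded uniformly in $r$, and tends to $-\frac1{2\pi}$ at $(p_1,p_1)$. Letting $\ep\to0$ and then $r\to0$ gives the Pohozaev identity
\[
t_1(1-t_1)+t_2(1-t_2)+t_1t_2=0.
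\]
Since $t_i\le1$, we conclude that $t_1=1$ and $t_2=0$.

By (R), $v_2$ converges in $C^1$ near $p_1$ to a limit $v_2^\infty$. Now integrate $\operatorname{div}(\sigma_1\xi)$, where $\xi$ is supported near $p_1$ and constant on a smaller neighbourhood. The kernel $H_\xi$ vanishes near $(p_1,p_1)$, by translation invariance. So in the limit
\begin{equation}\label{balance}
\nabla\log h_1(p_1)=\nabla v_2^\infty(p_1).
\end{equation}

\emph{Step 3: case (b).} By symmetry, $\sigma_2\wk\delta_{p_2}$ with $p_2\in M_2^+\setminus\{e_2\}$, and $p_2\ne p_1$. Write $G(p,p')=G(p-p')$. Then \eqref{balance} and its counterpart for $p_2$ give
\[
\nabla\log h_1(p_1)=4\pi\nabla G(p_1-p_2)=-\nabla\log h_2(p_2).
\]
Let $p_j=(x_j,y_j)$, with $|x_1|\le\frac12$ and $|x_2|<\frac14$. The $x$-components read
\[
\frac{3\pi\sin2\pi x_1}{\cos^2\pi x_1+\sinh^2\pi y_1}=4\pi\,\p_xG(p_1-p_2)=\frac{96x_2}{1-16x_2^2}+\frac{3\pi\sinh2\pi x_2}{\cos^2\pi y_2+\sinh^2\pi x_2}.
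\]
We have $G(x,y)=\int_0^\infty(\Theta_t(x)\Theta_t(y)-1)\,dt$, where the heat kernel $\Theta_t$ of the circle is positive, even and decreasing on $(0,\frac12)$. So $\p_xG$ has the sign of $-\sin2\pi x$.

If $x_2>0$, all three expressions are positive, which forces $0<x_1<x_2<\frac14$. The left side is then at most $6\pi\tan\pi x_1\le24\pi x_1<96x_2$, a contradiction. The case $x_2<0$ is symmetric. Hence $x_2=0$ and $\sin2\pi x_1=0$. In the same way $y_1=0$ and $\sin2\pi y_2=0$. Since $p_i\ne e_i$, we get $p_1=p_2=0$, a contradiction.

\emph{Step 4: case (c).} The supports of $h_1$ and $h_2$ are disjoint, so the right side of \eqref{balance} is bounded independently of $k$. On the other hand, $|\p_y\log h_1(p_1)|\ge C^{-1}k|y_1|$. Fix $k$ so large that this forces $|y_1|<\frac18$. Then $L_1=0$ and $h_2=0$ near a small closed disc $\overline D$ centred at $p_1$ and not containing $e_1$. So $-\Delta\log\sigma_1=8\pi\sigma_1$ there. By (R), $\sigma_1\le C\kappa_1$ on $\p D$. Hence \eqref{bol} gives $\int_{M\setminus D}\sigma_1\le C\kappa_1$, which contradicts \eqref{pole}.

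So in both cases \eqref{su3} has no solution when $\ep$ is small.
\end{proof}

\end{document}
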